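\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\CS}{\operatorname{CS}}
\newcommand{\Rev}{\operatorname{Rev}}
\newcommand{\SW}{\operatorname{SW}}
\newcommand{\opt}{\operatorname{OPT}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\inn}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}
\newcommand{\load}{\operatorname{load}}
\newcommand{\up}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\allowdisplaybreaks

\title{Approximation Schemes for Bilateral Trade with Limited Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A mediator knows a buyer's value for an item and sends one of $k$ signals to the seller, who then posts a revenue-maximizing price. This persuasion problem describes third-degree price discrimination with at most $k$ market segments. Dughmi, Kempe and Qiang (EC 2016) approximate the optimal social welfare within a factor of $(1-1/e)(1-1/k)$ in polynomial time. Their work leaves open whether the problem is \textsf{NP}-hard and whether it has a polynomial-time approximation scheme.

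We show that the answer to both questions is yes. For $n$ possible values, our scheme takes time $n^{O(1/\eps)}$ times a polynomial. It applies to welfare, to consumer surplus, and to the whole Pareto frontier between buyer and seller. The exponent is optimal under the Exponential Time Hypothesis, and no fully polynomial scheme exists unless $\textsf{FPT}=\textsf{W}[1]$. A single additional signal removes this barrier: with $k+1$ signals, we reach a $(1-\eps)$ fraction of the optimum for $k$ signals in fully polynomial time.
\end{abstract}

\section{Introduction}

Online platforms often know more about a customer than the merchants who sell to him. An advertising exchange, for instance, can estimate what an impression is worth to an advertiser before the publisher sets a price. What the platform passes on is usually coarse, such as a tier or one of a few audience labels. The choice of labels determines the prices, and with them how much trade takes place and who gains from it.

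The basic model of this situation is an instance of Bayesian persuasion~\cite{KG11}. The value of a buyer is drawn from a known distribution on $n$ numbers. A mediator commits to a randomized map from values to signals. The seller sees the signal, updates her belief, and posts the price that maximizes her expected revenue. Every signal thus creates a \emph{segment} of the market with its own price.

Consider an example of Bergemann, Brooks and Morris~\cite{BBM15}, in which the value is uniform on $\{1,2,3\}$. Without information, the seller charges $2$ and earns $4/3$, and the buyer keeps $1/3$. With full information, trade always occurs but the buyer keeps nothing. Now let the mediator announce ``low'' with probability $1$, $1/3$ and $2/3$ for the values $1$, $2$ and $3$, respectively, and ``high'' otherwise. After ``low'' all three prices earn the same, so the seller is willing to charge $1$. After ``high'' she charges $2$. Trade always occurs, the seller still earns $4/3$, and the surplus of the buyer has doubled.

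Bergemann et al.\ prove that every market admits such an outcome, with efficient trade and no gain for the seller. In general this can take $n$ signals. Dughmi, Kempe and Qiang~\cite{DKQ16} ask how well a mediator can do with only $k$ signals. For revenue, they find an optimal scheme by dynamic programming. For welfare, their main result is a $(1-1/e)(1-1/k)$-approximation by a submodular greedy algorithm. They also prove that $O(\log n\log(1/\eps))$ signals suffice for a $(1-\eps)$ fraction of the full welfare, so exhaustive search gives an approximation scheme in quasi-polynomial time.

These results leave the complexity of the problem open in both directions. To our knowledge, no better ratio in polynomial time has been obtained since, and no hardness result either. For consumer surplus we are not aware of any earlier guarantee.

\paragraph{Results and Contribution}
We settle the approximability of the problem. In Section~\ref{sec:algorithms} we give a polynomial-time approximation scheme (PTAS) for every non-negative combination of consumer surplus and revenue. More strongly, we compute a list of schemes with $k$ signals that matches \emph{every} scheme with $k$ signals up to a factor of $1-\eps$, simultaneously for the buyer and the seller (Theorem~\ref{thm:ptas}). The guarantee is multiplicative, even when consumer surplus is a tiny part of welfare.

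If the listed schemes may use $k+1$ signals, the running time becomes polynomial in the input length and $1/\eps$. In the same time, we obtain the ratio $(1-\eps)(1-1/k)$ with $k$ signals (Theorem~\ref{thm:fully}). This removes the factor $1-1/e$ from the guarantee of~\cite{DKQ16}.

In Section~\ref{sec:hardness} we prove matching lower bounds (Theorem~\ref{thm:hard}). Maximizing welfare or consumer surplus is \textsf{NP}-hard, and so is deciding whether $k$ signals suffice for efficient trade. For every objective with positive weight on consumer surplus, polynomial-time algorithms must lose a fraction $\Omega(1/k)$ unless $\textsf{FPT}=\textsf{W}[1]$. Under the Exponential Time Hypothesis (ETH), the exponent $O(1/\eps)$ of our PTAS is optimal. Among linear objectives, revenue is therefore the only one that can be optimized exactly in polynomial time, unless $\textsf{FPT}=\textsf{W}[1]$.

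\paragraph{Techniques}
Our approach resembles that of Gradwohl, Hahn, Hoefer and Smorodinsky~\cite{GHHS22}, who describe a signaling scheme by a slope that is common to all of its parts. For independent actions, they reserve a dummy signal, guess this slope, and select the other signals by a knapsack-style dynamic program in place of the submodular greedy algorithm. Their theorems do not cover bilateral trade, where the payoffs of all prices are functions of one random value. We follow them in replacing the greedy algorithm by a dynamic program.

Plot the demand of a segment against the reciprocal of the price. The revenue of the segment is then the slope of a tangent through the origin. Segments that touch their tangents at the same value can be pooled, and their slopes add up. This lets us view a scheme as a \emph{flow of slope} from low values to high values, with one source per signal.

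In~\cite{GHHS22} one slope suffices, because the actions compete for a single budget. Here the segments compete for the probability mass of every value, and the slope changes along the way. Our main structural step is an exchange that uncrosses the flow without changing the utility of either party. The market then splits recursively into intervals, each of which interacts with the rest through two slopes and one mass. A dynamic program guesses these numbers and distributes the signals.

The dummy signal absorbs all rounding errors. Without it, the revenues must add up to at least the monopoly revenue, while the mass sold cannot exceed the mass available. Our reduction makes these two constraints tight at the same time and uses them to encode a subset-sum equation.

\paragraph{Related Literature}
The closest work is~\cite{DKQ16}. The relaxation in which unserved buyers are collected by an extra ``garbage'' signal is theirs, as is the resulting factor $1-1/k$. They also show that general persuasion with limited signals is \textsf{NP}-hard to approximate within any constant, but that result does not apply to bilateral trade. Aybas and Turkel~\cite{AT24} study the geometry of persuasion with few messages and the value of one more message. Dughmi and Xu~\cite{DX16} study the complexity of persuasion with unrestricted signals.

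The decomposition into equal-revenue markets behind our flows is due to Bergemann et al.~\cite{BBM15}. Deng, Li, Tang and Zhang~\cite{DLTZ26} extend it to a seller with a private cost and obtain a polynomial-time algorithm without a bound on the number of signals. Our contribution lies in uncrossing the decomposition while keeping the set of prices fixed. Other extensions of~\cite{BBM15} concern a partially informed mediator~\cite{CDHW20}, several buyers~\cite{ABMW22}, and interactive communication~\cite{MPW22}. Rounding the states of a dynamic program to a geometric grid is a standard tool~\cite{Woe00}, and approximate Pareto frontiers are studied in general in~\cite{PY00}.

\section{Model}
\label{sec:model}

\paragraph{Signaling in Bilateral Trade}
A seller owns one item and has no use for it. The buyer has value $v_i$ with probability $q_i>0$, where $v_1>\dots>v_n>0$. All numbers are rational and given in binary, and $|I|$ is the length of the input. Scaling $q$ scales all utilities, so we do not insist that its entries sum to $1$. We write $[n]=\{1,\dots,n\}$ and assume $2\le k\le n$.

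A \emph{segment} is a vector $x\in\mathbb{R}^n_{\ge0}$. Capital letters denote prefix sums, so $X_i=x_1+\dots+x_i$ is the demand at price $v_i$, and $X_0=0$. A \emph{scheme with $k$ signals} is a tuple $\varphi$ of $k$ segments that sum to $q$. Entry $i$ of a segment is the joint probability of value $v_i$ and the corresponding signal.

The \emph{price} of a segment $x\neq0$ is the lowest $v_j$ that maximizes $v_jX_j$. Its revenue and consumer surplus are
\[
\Rev(x)=v_jX_j \qquad\text{and}\qquad \CS(x)=\sum_{i\le j}(v_i-v_j)x_i .
\]
Both are $0$ for $x=0$. For a collection of segments, $\Rev$ and $\CS$ are the sums over its members. Social welfare is $\SW=\CS+\Rev$.

\paragraph{Objectives}
The mediator maximizes $u=\alpha\CS+\beta\Rev$ for rational weights $\alpha,\beta\ge0$. Choosing the lowest optimal price is thus the usual tie-breaking in favor of the sender. Let $\opt_k$ be the optimum with $k$ signals. We say that $\psi$ \emph{$\rho$-dominates} $\varphi$ if $\CS(\psi)\ge\rho\CS(\varphi)$ and $\Rev(\psi)\ge\rho\Rev(\varphi)$. This implies $u(\psi)\ge\rho\, u(\varphi)$ for all weights.

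Let $R^*=\max_i v_iQ_i$ be the monopoly revenue. The seller can ignore the signal, and she cannot earn more than $\sum_iv_iq_i$. Hence every scheme has $R^*\le\Rev(\varphi)\le nR^*$. For a rational $\eps\in(0,1)$, let $\mathcal{R}_\eps$ be the set of multiples of $\eps R^*/2$ in $[0,nR^*]$. It has $O(n/\eps)$ elements, and for every scheme $\varphi$ it contains an $r$ with
\begin{equation}\label{eq:threshold}
(1-\eps/2)\Rev(\varphi)\le r\le\Rev(\varphi).
\end{equation}

\paragraph{Partial Schemes}
A non-zero segment with price $v_j$ is \emph{clearing} if $x_i=0$ for all $i>j$, that is, if all its buyers buy. A \emph{partial scheme} is a collection of clearing segments whose sum is at most $q$. The following observation is from~\cite{DKQ16}. Appendix~\ref{app:partial} contains the short proof.

\begin{lemma}\label{lem:partial}
For every scheme with $k$ signals, there is a partial scheme with at most $k$ segments and the same $\CS$ and $\Rev$. Every partial scheme with at most $m$ segments can be completed to a scheme with $m+1$ signals that $1$-dominates it.
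\end{lemma}

\section{Approximation Algorithms}
\label{sec:algorithms}

We prove two guarantees. The first one holds in fully polynomial time.

\begin{theorem}\label{thm:fully}
In time $\poly(|I|,1/\eps)$ one can compute
\begin{enumerate}
\item[(a)] a list of schemes with $k+1$ signals such that every scheme with $k$ signals is $(1-\eps)$-dominated by a member of the list, and
\item[(b)] for given weights $\alpha,\beta$, a scheme $\varphi$ with $k$ signals and $u(\varphi)\ge(1-\eps)(1-1/k)\opt_k$.
\end{enumerate}
\end{theorem}

The second one avoids both the extra signal and the factor $1-1/k$.

\begin{theorem}\label{thm:ptas}
In time $n^{O(1/\eps)}\poly(|I|,1/\eps)$ one can compute a list of schemes with $k$ signals such that every scheme with $k$ signals is $(1-\eps)$-dominated by a member of the list. In particular, there is a PTAS for welfare and for consumer surplus.
\end{theorem}

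\subsection{Characterization by Slopes}
\label{sec:slopes}

Let $w_i=1/v_i$ and $w_0=0$, so that $w_0<w_1<\dots<w_n$. We draw a segment as the set of points $(w_i,X_i)$. If it has price $v_j$ and revenue $r$, then
\begin{equation}\label{eq:tangent}
X_i\le r\,w_i\ \text{ for all } i,\qquad\text{and}\qquad X_j=r\,w_j .
\end{equation}
Thus the line through the origin with slope $r$ is tangent at $j$. Conversely, suppose \eqref{eq:tangent} holds with $r>0$, and $x_i=0$ for all $i>j$. Then $x$ is clearing, with price $v_j$ and revenue $r$.

Consider the directed graph on the nodes $0,\dots,n$ with an arc $(i,h)$ for all $h<i$. A segment that follows a line of slope $a$ from node $i$ to node $h$, with no mass in between, has mass $a(w_i-w_h)$ at $i$. We record this as $a$ units of flow on $(i,h)$. For a non-negative vector $f$ on the arcs, define
\[
\out_i=\sum_{h<i}f_{ih},\qquad \inn_h=\sum_{i>h}f_{ih},\qquad \load_i=\sum_{h<i}f_{ih}(w_i-w_h).
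\]
Let $g_{ih}=1-v_i/v_h$ for $h\ge1$, and let $g_{i0}=0$. We put $\Rev(f)=\inn_0$ and $\CS(f)=\sum_{h<i}g_{ih}f_{ih}$. The product $v_i(w_i-w_h)$ equals $g_{ih}$ for $h\ge1$ and equals $1$ for $h=0$. Therefore
\begin{equation}\label{eq:welfare}
\CS(f)+\Rev(f)=\sum_{i\in[n]}v_i\load_i .
\end{equation}

\begin{definition}
A vector $f\ge0$ is a \emph{feasible flow with source set $S\subseteq[n]$} if $\load_i\le q_i$ and $\out_i\ge\inn_i$ for all $i\in[n]$, and $\out_i=\inn_i$ for all $i\in[n]\setminus S$. Two arcs $(i,h)$ and $(i',h')$ \emph{cross} if $h'<h<i'<i$. A flow is \emph{non-crossing} if no two arcs with positive flow cross.
\end{definition}

\begin{theorem}\label{thm:char}
For every partial scheme with $m$ segments, there is a non-crossing feasible flow with at most $m$ sources and the same $\CS$ and $\Rev$. Every feasible flow with $m$ sources can be turned, in polynomial time, into a partial scheme with at most $m$ segments and the same $\CS$ and $\Rev$.
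\end{theorem}

The proof takes three lemmas. For a path $P$ from a node $j\ge1$ to $0$, let $e^P$ be the vector of loads caused by one unit of flow along $P$. Its prefix sums telescope. They satisfy $E^P_i=w_i$ for all nodes $i$ on $P$, and $E^P_i\le w_i$ for all other nodes. These vectors are the equal-revenue markets of~\cite{BBM15}, and the second lemma below is a version of their decomposition.

\begin{lemma}\label{lem:flowToScheme}
A feasible flow with source set $S$ yields, in polynomial time, a partial scheme with at most $|S|$ segments and the same $\CS$ and $\Rev$.
\end{lemma}

\begin{proof}
The graph is acyclic, and only node $0$ can receive more than it sends. So the flow decomposes into $O(n^2)$ weighted paths from $S$ to $0$. Let $r_j$ be the total weight of the paths that start at $j$, and let $x^j$ be the weighted sum of their vectors $e^P$. Then $x^j$ vanishes beyond $j$ and satisfies \eqref{eq:tangent} with slope $r_j$. If $r_j>0$, it is therefore clearing with revenue $r_j$. The segments sum to the load vector, which is at most $q$. Their revenue is $\inn_0$, and their welfare is $\sum_iv_i\load_i$. By \eqref{eq:welfare}, the consumer surplus agrees as well.
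\end{proof}

\begin{lemma}\label{lem:schemeToFlow}
For every partial scheme with $m$ segments, there is a feasible flow with at most $m$ sources and the same $\CS$ and $\Rev$.
\end{lemma}

\begin{proof}
Suppose $x\ge0$ vanishes beyond $j$ and satisfies \eqref{eq:tangent} for some $r\ge0$. We claim that $x$ is a non-negative combination, of total weight $r$, of vectors $e^P$ for paths $P$ that start at $j$.

We use induction on the size of the support. If $x=0$, then $r=0$. Otherwise $r>0$, and $x_j\ge r(w_j-w_{j-1})>0$. Let $P$ be the path through the support of $x$. Let $\theta$ be the largest number for which $x'=x-\theta e^P$ is non-negative, and put $r'=r-\theta$. Then $x'$ has a smaller support than $x$. On $P$ we have $X'_i\le r'w_i$, with equality at $j$, and in particular $r'\ge0$. For a node $i$ outside $P$, let $h$ be the largest node of $P$ below $i$, possibly $h=0$. Then $X'_i=X'_h\le r'w_h\le r'w_i$. The induction hypothesis applies to $x'$ and $r'$, and the claim follows.

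Apply the claim to every segment and add up the path flows. The result has one source per price, its load vector is the sum of the segments, and $\inn_0$ is their revenue. Equation \eqref{eq:welfare} completes the proof.
\end{proof}

The third lemma removes a crossing while preserving all loads.

\begin{lemma}\label{lem:uncross}
If a feasible flow $f$ is not non-crossing, then there is a feasible flow with the same source set, the same $\CS$ and $\Rev$, and a strictly larger sum $\sum_{h<i}f_{ih}$.
\end{lemma}

\begin{proof}
Let $h'<h<i'<i$ with $f_{ih}>0$ and $f_{i'h'}>0$. Choose small $a,b>0$ with
\begin{equation}\label{eq:exchange}
a\,(w_{i'}-w_h)=b\,(w_h-w_{h'}).
\end{equation}
Decrease $f_{ih}$ by $a+b$ and $f_{i'h'}$ by $b$. Increase $f_{ii'}$ by $a$, $f_{ih'}$ by $b$, and $f_{i'h}$ by $a+b$.

The quantities $\out_i$, $\inn_h$ and $\inn_{h'}$ do not change, while $\inn_{i'}$ and $\out_{i'}$ both grow by $a$. So all balance constraints and the revenue are preserved. The loads of $i$ and $i'$ change by
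\begin{align*}
-(a+b)(w_i-w_h)+a(w_i-w_{i'})+b(w_i-w_{h'})&=b(w_h-w_{h'})-a(w_{i'}-w_h),\\
-b(w_{i'}-w_{h'})+(a+b)(w_{i'}-w_h)&=a(w_{i'}-w_h)-b(w_h-w_{h'}).
\end{align*}
Both changes vanish by \eqref{eq:exchange}, and no other load is affected. By \eqref{eq:welfare}, the consumer surplus is preserved too. The sum of all arc values grows by $a$.
\end{proof}

The feasible flows with a given source set and given values of $\CS$ and $\Rev$ form a compact set. By Lemma~\ref{lem:uncross}, a member with the largest sum is non-crossing. Together with Lemmas~\ref{lem:flowToScheme} and~\ref{lem:schemeToFlow}, this proves Theorem~\ref{thm:char}.

\subsection{Efficient Computation of Partial Schemes}
\label{sec:dp}

We now search over non-crossing flows by guessing slopes.

\begin{proposition}\label{prop:table}
In time $\poly(|I|,1/\eps)$ one can compute a list of partial schemes with at most $k$ segments each, such that every scheme with $k$ signals is $(1-\eps)$-dominated by a member of the list.
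\end{proposition}

\paragraph{Discretization}
We first bound the range of the slopes that have to be considered.

\begin{lemma}\label{lem:range}
There is an efficiently computable integer $D$, polynomial in $|I|$ and the encoding length of $\eps$, with the following property. Every scheme $\varphi$ with $k$ signals is $(1-\eps/2)$-dominated by a non-crossing feasible flow that has at most $k$ sources and all positive entries in $[2^{-D},2^D]$.
\end{lemma}

\begin{proof}
Lemmas~\ref{lem:partial} and~\ref{lem:schemeToFlow} give a feasible flow with the same $\CS$ and $\Rev$ as $\varphi$ and with a source set $S$ of size at most $k$. Take $r\in\mathcal{R}_\eps$ as in \eqref{eq:threshold}. Consider the polytope of feasible flows with source set $S$ and revenue at least $r$. Choose a vertex that maximizes $\CS$ and, subject to this, the sum of the arc values. It $(1-\eps/2)$-dominates $\varphi$, and it is non-crossing by Lemma~\ref{lem:uncross}. The encoding length of a vertex is bounded by a fixed polynomial in the dimension and the largest encoding length of a constraint~\cite[Theorem 10.2]{Sch86}. This gives $D$, independently of $S$ and $r$.
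\end{proof}

Let
\[
\gamma=1+\frac{\eps}{8n(n+2)}\qquad\text{and}\qquad\lambda=\gamma^{n+2}.
\]
By Bernoulli's inequality, $\lambda^{-4n}\ge1-\eps/2$. The \emph{grid} consists of $0$ and all integer powers of $\gamma$. For $a\ge0$, let $\up{a}$ be the smallest grid point that is at least $a$.

For $i\in[n]$, the arcs leaving $i$ take values in the set $\Gamma_i$ that consists of $0$ and the grid points in $[2^{-D},\gamma2^D]$. To avoid a special case, we add a node $n+1$, with an arbitrary value $v_{n+1}\in(0,v_n)$ and with $\Gamma_{n+1}=\{0\}$.

\paragraph{Dynamic Program}
The Slope-Table Algorithm (Algorithm~\ref{alg:table}) keeps a set $T[h,i]$ of entries for every interval $[h,i]$ of nodes. An entry $(m,s,t,l,c)$ summarizes the flow on the arcs within the interval. Here $m$ counts the sources strictly between $h$ and $i$. The other four numbers approximate the slope that leaves $i$, the slope that arrives at $h$, the load of $i$, and the consumer surplus. The constraints of a node $j$ are tested when two intervals are joined at $j$. The bit $\sigma$ indicates whether $j$ is a source.

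\begin{algorithm}[t]
\DontPrintSemicolon
\KwIn{Values $v$, probabilities $q$, number of signals $k$, accuracy $\eps$}
\For{$h=0,\dots,n$}{
$T[h,h+1]\leftarrow\{(0,\,a,\,a,\,\up{a(w_{h+1}-w_h)},\,\up{a\,g_{h+1,h}}) : a\in\Gamma_{h+1}\}$\;}
\For{every interval $[h,i]\subseteq[0,n+1]$ with $i-h\ge2$, in order of increasing length}{
$T[h,i]\leftarrow\emptyset$\;
\For{all $h<j<i$, $a\in\Gamma_i$, $\sigma\in\{0,1\}$, $(m',s',t',l',c')\in T[h,j]$, $(m'',s'',t'',l'',c'')\in T[j,i]$}{
\If{$l'\le\lambda q_j$ and $t''\le\lambda s'$ and $(\sigma=1$ or $s'\le\lambda t'')$\label{line:test}}{
add $(m'+m''+\sigma,\ \up{s''+a},\ \up{t'+a},\ \up{l''+a(w_i-w_h)},\ \up{c'+c''+a\,g_{ih}})$ to $T[h,i]$\;}}}
\For{every entry of $T[0,n+1]$ with $m\le k$}{
Trace back one derivation and turn it into a feasible flow (Lemma~\ref{lem:sound})\;
Output the corresponding partial scheme (Lemma~\ref{lem:flowToScheme})\;}
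\caption{Slope-Table Algorithm}\label{alg:table}
\end{algorithm}

A \emph{derivation} of an entry is a binary tree of intervals, with choices of $j$, $a$ and $\sigma$ that pass all tests and produce the entry. The tests depend only on the entries, so it suffices to store one derivation for each. A derivation defines a vector $f$: for every interval $[h,i]$ of the tree, $f_{ih}$ is the chosen value $a$, and all other arcs get $0$. It also defines the set $S$ of split nodes with $\sigma=1$, and $|S|=m$.

For every derivation of an entry of $T[h,i]$, we have coordinatewise
\begin{equation}\label{eq:invariant}
\pi(f)\ \le\ (s,t,l,c)\ \le\ \gamma^{\,i-h}\,\pi(f),\qquad\text{where }\pi(f)=(\out_i,\inn_h,\load_i,\CS(f)).
\end{equation}
This follows by induction on $i-h$. Without rounding, the recursion computes $\pi(f)$ exactly. Each step adds non-negative numbers from strictly shorter intervals and rounds up by a factor of at most $\gamma$.

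\paragraph{Approximation Ratio}
The next two lemmas show that the table contains a good entry and that every entry can be realized.

\begin{lemma}\label{lem:complete}
Let $f^*$ be a non-crossing feasible flow with source set $S^*$ and all positive entries in $[2^{-D},2^D]$. Then $T[0,n+1]$ has an entry with $m=|S^*|$, $t\ge\Rev(f^*)$ and $c\ge\CS(f^*)$.
\end{lemma}

\begin{proof}
Call an arc \emph{used} if it has positive flow in $f^*$. Call $[h,i]$ \emph{closed} if every used arc with an endpoint strictly between $h$ and $i$ lies within $[h,i]$. The interval $[0,n+1]$ is closed.

Let $[h,i]$ be closed with $i-h\ge2$. Let $j$ be the smallest node with $h<j<i$ for which $(i,j)$ is used, and let $j=i-1$ if there is none. Suppose that a used arc $(i',h')\neq(i,h)$ within $[h,i]$ has $h'<j<i'$. If $i'=i$, this contradicts the choice of $j$. If $i'<i$, then $j<i-1$, so $(i,j)$ is used and crosses $(i',h')$. Both cases are impossible. Hence every used arc within $[h,i]$, except for $(i,h)$, lies within $[h,j]$ or $[j,i]$. It follows that both parts are closed. Moreover, the used arcs leaving $j$ lie within $[h,j]$, and those entering $j$ lie within $[j,i]$.

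Split $[0,n+1]$ recursively in this way. Choose $a=\up{f^*_{ih}}\in\Gamma_i$ for each interval, and choose $\sigma=1$ exactly for $j\in S^*$. We show from the leaves upward that all tests are passed. By \eqref{eq:invariant} and the rounding of the arc values, the entry of an interval lies between the exact quantities of $f^*$ on that interval and $\lambda$ times these quantities. At a split node $j$ we therefore have
\[
l'\le\lambda\load_j(f^*)\le\lambda q_j\qquad\text{and}\qquad t''\le\lambda\inn_j(f^*)\le\lambda\out_j(f^*)\le\lambda s'.
\]
If $j\notin S^*$, then also $s'\le\lambda\out_j(f^*)=\lambda\inn_j(f^*)\le\lambda t''$. So line~\ref{line:test} succeeds, and the entry at the root is as claimed.
\end{proof}

\begin{lemma}\label{lem:sound}
Given a derivation of $(m,s,t,l,c)\in T[0,n+1]$, one can compute in polynomial time a feasible flow with $m$ sources, revenue at least $\lambda^{-4n}t$, and consumer surplus at least $\lambda^{-4n}c$.
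\end{lemma}

\begin{proof}
Let $f$ and $S$ be defined by the derivation. Every $j\in[n]$ is a split node exactly once. The arcs of the derivation that leave $j$ belong to the left part of this split, and those that enter $j$ belong to the right part. Hence the tests and \eqref{eq:invariant} give
\[
\load_j\le\lambda q_j,\qquad \inn_j\le\lambda^2\out_j,\qquad\text{and, if } j\notin S,\quad \out_j\le\lambda^2\inn_j .
\]
We restore the balance constraints by multiplying all arcs that leave $j$ by a factor $\theta_j$, for $j=n,\dots,1$. Let $\inn'_j=\sum_{i>j}\theta_if_{ij}$. If $\inn_j=0$, put $\theta_j=1$; in this case $\out_j=0$ unless $j\in S$. Otherwise $\out_j>0$, and we put
\[
\theta_j=\inn'_j/\out_j\ \text{ for } j\notin S,\qquad\qquad \theta_j=\max\{1,\ \inn'_j/\out_j\}\ \text{ for } j\in S .
\]
The new vector satisfies all balance constraints for the source set $S$. We have $\theta_n=1$, and downward induction gives $\lambda^{-2(n-j)}\le\theta_j\le\lambda^{2(n-j)}$.

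Finally, divide the whole vector by $\lambda^{2n}$. Now every load is at most $q_j$, and every arc carries at least $\lambda^{-4n+2}$ times its value in $f$. By \eqref{eq:invariant}, $\Rev(f)\ge t/\lambda$ and $\CS(f)\ge c/\lambda$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:table}]
By Lemmas~\ref{lem:range}, \ref{lem:complete}, \ref{lem:sound} and~\ref{lem:flowToScheme}, every scheme with $k$ signals is dominated by an output with factor $(1-\eps/2)\lambda^{-4n}\ge1-\eps$.

By \eqref{eq:invariant}, the positive values of $s,t,l,c$ lie between $2^{-D'}$ and $2^{D'}$, where $D'$ is polynomial in $D$ and $|I|$. This range contains $O(D'n^2/\eps)$ grid points, each of polynomial encoding length. Since also $m\le n$, the table has polynomial size and is filled in polynomial time.
\end{proof}

\subsection{From Partial Schemes to Schemes}

\begin{proof}[Proof of Theorem~\ref{thm:fully}]
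For (a), complete every partial scheme from Proposition~\ref{prop:table} by Lemma~\ref{lem:partial}. For (b), take the partial scheme $\psi$ with the largest objective value in the list. It has $u(\psi)\ge(1-\eps)\opt_k$. If it has $k$ segments, delete one with the smallest objective value, which loses at most $u(\psi)/k$. Lemma~\ref{lem:partial} then gives a scheme with $k$ signals.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Suppose $k>4/\eps$, and apply Proposition~\ref{prop:table} with accuracy $\eps/2$. From every listed $\psi$ that has $k$ segments, delete a segment $x$ that minimizes
\[
\frac{\CS(x)}{\CS(\psi)}+\frac{\Rev(x)}{\Rev(\psi)},
\]
where $0/0=0$. The minimum is at most $2/k<\eps/2$, so the remaining segments $(1-\eps/2)$-dominate $\psi$. Complete all resulting partial schemes by Lemma~\ref{lem:partial}.

If $k\le4/\eps$, enumerate the $n^{O(1/\eps)}$ sets of at most $k$ prices. For each of them, solve one linear program per $r\in\mathcal{R}_\eps$, as described in Appendix~\ref{app:lp}.
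\end{proof}

\section{Hardness of Approximation}
\label{sec:hardness}

The loss in Theorem~\ref{thm:fully}(b) and the running time in Theorem~\ref{thm:ptas} are both of the right order.

\begin{theorem}\label{thm:hard}
Fix $\alpha>0$ and $\beta\ge0$, and let $F$ be any computable function.
\begin{enumerate}
\item[(a)] If $\alpha\ge\beta$, computing $\opt_k$ is \textsf{NP}-hard. It is also \textsf{NP}-hard to decide whether some scheme with $k$ signals always leads to trade.
\item[(b)] Unless $\textsf{FPT}=\textsf{W}[1]$, no algorithm with running time $F(k)\,|I|^{O(1)}$ always finds a scheme with $k$ signals and value greater than $(1-\frac1{50k})\opt_k$. In particular, no approximation scheme runs in time $F(1/\eps)\,|I|^{O(1)}$.
\item[(c)] Unless ETH fails, no approximation scheme runs in time $F(1/\eps)\,|I|^{o(1/\eps)}$.
\end{enumerate}
\end{theorem}

We reduce from the following problem, which we call \textsc{List-Sum}. The input consists of an integer $B\ge1$ and non-empty sets $A_1,\dots,A_{k-1}\subseteq\{0,\dots,B\}$, where $k\ge2$. The question is whether there are $s_t\in A_t$ with $\sum_ts_t=B$. We put $A_k=\{0\}$.

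\subsection{Construction}

We identify a buyer type with its \emph{position} $w=1/v$, and we locate prices in the same way. Let $Q(w)$ be the total mass of the types at positions up to $w$. The market has one block of types for each signal. Its \emph{steps} force a price into the block, and its \emph{options} encode the numbers in $A_t$.

The construction depends on positive integers $\ell_1,\dots,\ell_k$, which we choose later. Let $K=16k$ and $c_t=K^{k-t}$, and write $c_{>t}=\sum_{j>t}c_j$. Note that $c_k=1$ and $c_{>t}\le c_t/16$. Define
\[
z_1=1,\qquad a_t=2^{\ell_t+1}z_t,\qquad z_{t+1}=2a_t,\qquad Z=a_k,\qquad \mu=\frac1{4k},\qquad \eta=\frac{\mu}{B(Z+1)},
\]
and let $\Lambda(w)=\sum_tc_t\min\{w,a_t\}$. For every $t\in[k]$, there are three kinds of types.
\begin{itemize}
\item The \emph{anchor} has position $z_t$. We put $Q(z_t)=\Lambda(z_t)+\eta B$ for $t<k$, and $Q(z_k)=\Lambda(z_k)+\mu$.
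\item The \emph{steps} have positions $w=2^jz_t$ for $j\in[\ell_t]$. We put $Q(w)=Q(z_t)+\frac{c_t}{2}(w-z_t)$.
\item For $s\in A_t$, let $c_{t,s}=c_t+\eta s$. The \emph{option} for $s$ has position $y_{t,s}$, where
\begin{equation}\label{eq:option}
c_{t,s}\,y_{t,s}=c_ta_t+\eta s(Z+1),\qquad\text{and}\qquad Q(y_{t,s})=Q(z_t)+c_{t,s}(y_{t,s}-z_t).
\end{equation}
\end{itemize}
The position $y_{t,s}$ is a weighted average of $a_t$ and $Z+1$. It increases with $s$ and lies in $[a_t,a_t+\mu]$. So the anchor $z_t$ is followed by its steps, then by its options, and then by $z_{t+1}$. The last type is $y_{k,0}=Z$. \emph{Block $t$} consists of the types in $(z_t,z_{t+1}]$ for $t<k$, and of those in $(z_k,Z]$ for $t=k$. The type $z_1$, which has the highest value $v_1=1$, belongs to no block.

All types have positive mass. This is clear for the steps. By \eqref{eq:option},
\begin{equation}\label{eq:optionmass}
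Q(y_{t,s})-Q(z_t)=c_t(a_t-z_t)+\eta s(Z+1-z_t).
\end{equation}
Hence the options have positive mass, and all but the first option of a block together have mass at most $\mu$. For $t<k$, we have $\Lambda(z_{t+1})-\Lambda(z_t)=c_t(a_t-z_t)+c_{>t}(z_{t+1}-z_t)$. Comparing this with \eqref{eq:optionmass} gives
\begin{equation}\label{eq:anchormass}
\bigl|\,(\text{mass of }z_{t+1})-c_{>t}(z_{t+1}-z_t)\,\bigr|\le\mu .
\end{equation}
This mass is positive because $z_{t+1}-z_t\ge7$. Finally, the mass of the first type and the total mass are
\begin{equation}\label{eq:totals}
q_1=\sum_tc_t+\eta B\le 2c_1\qquad\text{and}\qquad Q(Z)=\sum_tc_ta_t+\eta B(Z+1).
\end{equation}
Let $W^*=\sum_iv_iq_i$ be the welfare of efficient trade, and let $\Delta=\min_t\ell_tc_t/8$.

\begin{lemma}\label{lem:caps}
Consider a segment $x\le q$ with its price in block $t$. If the price is the option $y_{t,s}$, then $\Rev(x)\le c_{t,s}\le2c_t$. Otherwise $\Rev(x)\le c_t/2$. Moreover, $W^*\le2c_1+2\sum_t\ell_tc_t$.
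\end{lemma}

\begin{proof}
Let the price be at position $w$, and let $w'<w$ be another type. By \eqref{eq:tangent},
\[
\Rev(x)\,(w-w')\le X(w)-X(w')\le Q(w)-Q(w').
\]
For steps and options, take $w'=z_t$. For $w=z_{t+1}$, let $w'$ be the last option of the block. By \eqref{eq:anchormass}, the mass of $z_{t+1}$ is at most $2a_tc_{>t}+\mu\le a_tc_t/4$. Since $w-w'\ge a_t/2$, the bound $c_t/2$ follows.

The first type contributes $q_1\le2c_1$ to $W^*$. In block $t$, the step at $w$ has mass $c_tw/4$ and contributes exactly $c_t/4$. The options have total mass at most $c_ta_t$ by \eqref{eq:optionmass}, so they contribute at most $c_t$. The anchor $z_{t+1}$ contributes at most $c_t/8$. In total, the block contributes at most $2\ell_tc_t$.
\end{proof}

\subsection{The Welfare Gap}

\begin{lemma}\label{lem:yes}
If the \textsc{List-Sum} instance has a solution, then some scheme with $k$ signals has welfare $W^*$ and revenue $q_1$.
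\end{lemma}

\begin{proof}
Let $s_1,\dots,s_{k-1}$ be a solution, and let $s_k=0$. Put $r_t=c_{t,s_t}$ and $y_t=y_{t,s_t}$. Then $r_k=1$, $y_k=Z$, and $\sum_tr_t=q_1$. We construct clearing segments $x^1,\dots,x^k$ with sum $q$, where $x^t$ has its price at $y_t$ and revenue $r_t$.

Let $z_0=0$. For $t<k$, segment $x^t$ receives mass $r_t(z_j-z_{j-1})$ from the anchor $z_j$ for every $j\le t$. It also receives the entire mass of the types in $(z_t,y_t]$. Then $X^t(z_j)=r_tz_j$ for $j\le t$, and $X^t$ is constant between these anchors. For a type $w\in(z_t,y_t]$,
\[
X^t(w)=r_tz_t+Q(w)-Q(z_t)\le r_tw ,
\]
because the steps and the earlier options are defined by slopes below $r_t$. Equality holds at $y_t$. So $x^t$ satisfies \eqref{eq:tangent} and is as required.

Segment $x^k$ receives the rest. We first check that it is non-negative, which is only in question at the anchors. At $z_1$ it has mass $1$. From $z_{j+1}$, the other segments take at most $(c_{>j}-1+\eta B)(z_{j+1}-z_j)$. By \eqref{eq:anchormass}, they leave at least $7(1-\eta B)-\mu>0$.

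It remains to show that $X^k(w)\le w$ for all types, with equality at $Z$. For all $t<k$ and all $j$, we have $X^t(z_j)=r_t\min\{z_j,y_t\}$. Together with \eqref{eq:option}, this gives
\begin{align*}
X^k(z_j)-z_j&=Q(z_j)-\sum_{t\le k}r_t\min\{z_j,y_t\}\\
&=Q(z_j)-\Lambda(z_j)-\eta(Z+1)\sum_{t<j}s_t-\eta z_j\sum_{t\ge j}s_t .
\end{align*}
Since $\sum_ts_t=B$ and $s_k=0$, this is at most $0$ for $j<k$ and exactly $0$ for $j=k$.

Strictly between $z_j$ and $z_{j+1}$, segment $x^k$ contains only the options after $y_j$. Their total mass is at most $\mu$, and their positions exceed $z_j+1$. So $X^k(w)\le w$ holds there as well. In block $k$, we have $X^k(w)=z_k+Q(w)-Q(z_k)\le w$, with equality at $Z$.
\end{proof}

\begin{lemma}\label{lem:no}
If the \textsc{List-Sum} instance has no solution, then every scheme with $k$ signals has welfare at most $W^*-\Delta$.
\end{lemma}

\begin{proof}
Suppose first that every block contains the price of some segment. Then it contains exactly one. Let $y_t$ be the position of the price in block $t$, and let $r_t$ be the revenue of its segment. The seller could charge $v_1=1$ after every signal, and she cannot sell more than the total mass. Hence
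\begin{equation}\label{eq:two}
\sum_tr_t\ge q_1\qquad\text{and}\qquad\sum_tr_ty_t\le Q(Z).
\end{equation}
If some $y_t$ were not an option, Lemma~\ref{lem:caps} would give $\sum_tr_t\le\sum_tc_t-\frac12+k\eta B<q_1$. So $y_t=y_{t,s_t}$ for some $s_t\in A_t$, and $r_t\le c_t+\eta s_t$. By \eqref{eq:totals}, the first inequality in \eqref{eq:two} implies $\sum_ts_t\ge B$.

Now combine both inequalities. Using \eqref{eq:totals}, $y_t\le Z$ and \eqref{eq:option}, we obtain
\begin{align*}
\sum_tc_t(Z-a_t)-\eta B\;=\;Zq_1-Q(Z)\;&\le\;\sum_tr_t(Z-y_t)\\
&\le\;\sum_tc_{t,s_t}(Z-y_{t,s_t})\;=\;\sum_tc_t(Z-a_t)-\eta\sum_ts_t .
\end{align*}
Thus $\sum_ts_t\le B$ as well, and we have found a solution. This is a contradiction.

Consequently, some block $t$ contains no price. Its steps buy only in segments whose prices lie in later blocks. By Lemma~\ref{lem:caps}, these segments have total revenue at most $2kc_t/K=c_t/8$. By \eqref{eq:tangent}, a segment with revenue $r$ has mass at most $rw$ at position $w$, so this type contributes at most $r$ to its welfare. Each of the $\ell_t$ steps therefore realizes at most $c_t/8$ of its contribution $c_t/4$ to $W^*$. The total loss is at least $\ell_tc_t/8\ge\Delta$.
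\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

Write the objective as $u=\alpha\SW+(\beta-\alpha)\Rev$, and let $U=\alpha W^*+(\beta-\alpha)q_1>0$. If the \textsc{List-Sum} instance has a solution, then $\opt_k\ge U$ by Lemma~\ref{lem:yes}.

\paragraph{Part (a)}
\textsc{Subset Sum} is the special case of \textsc{List-Sum} in which every list consists of $0$ and one further number. Take $\ell_t=1$ for all $t$. Then the market has polynomial encoding length. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, welfare $W^*$ is attainable if and only if there is a solution. Every scheme has revenue at least $q_1$. So if $\alpha\ge\beta$ and there is no solution, then $\opt_k\le U-\alpha\Delta$.

\paragraph{A Gap of Order $1/k$}
For the remaining parts, take $\ell_t=LK^{t-1}$ with $L=\lceil32k(1+\beta/\alpha)\rceil$. The encoding length of the market is now at most a function of $k$, times $\sum_t|A_t|$, times a polynomial in $\log(2B)$. All products $\ell_tc_t$ equal $Lc_1$. Hence $\Delta=Lc_1/8$, and Lemma~\ref{lem:caps} gives $W^*\le3kLc_1=24k\Delta$.

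By Lemma~\ref{lem:caps} and \eqref{eq:totals}, every scheme has revenue between $q_1$ and $2kc_1$. Our choice of $L$ ensures $|\beta-\alpha|\cdot2kc_1\le\alpha\Delta/2$. It follows that $U\le25k\alpha\Delta$. If there is no solution, Lemma~\ref{lem:no} yields
\[
\opt_k\ \le\ U-\alpha\Delta+\frac{\alpha\Delta}{2}\ \le\ \Bigl(1-\frac1{50k}\Bigr)U .
\]
Thus any ratio better than $1-1/(50k)$ decides the \textsc{List-Sum} instance. In particular, this holds for an approximation scheme run with $\eps=1/(100k)$.

\paragraph{Part (b)}
\textsc{Perfect Code} asks whether a graph on the vertex set $[N]$ has $d$ vertices whose closed neighborhoods partition $[N]$. It is $\textsf{W}[1]$-hard with parameter $d$~\cite{DF95}. We use its standard encoding by sums. Let $k=d+1$ and $B=\sum_{j\in[N]}k^j$. Let each of the $d$ lists contain, for every vertex, the sum of $k^j$ over all $j$ in its closed neighborhood. Adding $d$ such numbers produces no carries in base $k$. So they sum to $B$ exactly if the neighborhoods partition $[N]$. An algorithm as in (b) would therefore solve \textsc{Perfect Code} in fixed-parameter time.

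\paragraph{Part (c)}
Under ETH, there is a constant $\kappa>0$ such that \textsc{Subset Sum} with $N$ numbers cannot be solved in time $2^{\kappa N}$ times a polynomial in the input length. This follows from the sparsification lemma~\cite{IPZ01} and the textbook reduction from 3-SAT, which uses linearly many numbers.

Fix a constant $d$ and let $k=d+1$. Split the numbers evenly into $d$ groups, and let $A_t$ be the set of subset sums of group $t$ that are at most the target $B$. The resulting market has encoding length $2^{N/d}$ times a polynomial. An approximation scheme as in (c), run with $\eps=1/(100k)$, solves the instance in time $2^{N\cdot o(d)/d}$ times a polynomial. For a sufficiently large constant $d$, this is a contradiction.\qed

\subsection{Beyond a Fully Informed Mediator}

The exchange in Lemma~\ref{lem:uncross} reroutes mass separately for each value. This requires a mediator who observes the value exactly. The argument does not apply to the noisy observations of~\cite{CDHW20}, and we do not know whether a PTAS with $k$ signals exists there. The same question arises for a seller with a private cost~\cite{DLTZ26}. Our reduction also relies on large numbers, so it leaves open the complexity of markets whose values and probabilities are given in unary.

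\appendix

\section{Proof of Lemma~\ref{lem:partial}}
\label{app:partial}

\begin{proof}
Take a non-zero segment with price $v_j$, and set $x_i=0$ for all $i>j$. The revenue of every price $v_i\ge v_j$ stays the same, and every lower price now earns strictly less than $v_j$ does. So the new segment is clearing with price $v_j$, and its revenue and consumer surplus are unchanged. Doing this for all segments proves the first statement.

For the second statement, add the difference between $q$ and the sum of the segments as one more segment. The other segments keep their prices. The new one has non-negative revenue and consumer surplus.
\end{proof}

\section{Optimization for a Given Set of Prices}
\label{app:lp}

For a set $S\subseteq[n]$ with $|S|\le k$ and a threshold $r\in\mathcal{R}_\eps$, consider the standard linear program with one segment $x^j\ge0$ for each $j\in S$:
\[
\begin{array}{lll}
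\text{Max.} & \displaystyle\sum_{j\in S}\sum_{i\le j}(v_i-v_j)\,x^j_i\\[3ex]
\text{s.t.} & v_jX^j_j\ge v_iX^j_i & \text{for all } j\in S,\ i\in[n],\\[1ex]
& \displaystyle\sum_{j\in S}x^j=q,\qquad \sum_{j\in S}v_jX^j_j\ge r .
\end{array}
\]
Every feasible solution is a scheme with at most $k$ signals in which $v_j$ is an optimal price for $x^j$. Its revenue is therefore at least $r$. Its consumer surplus is at least the objective value, since the seller picks the lowest optimal price.

Conversely, let $\varphi$ be a scheme with $k$ signals. Let $S$ index its prices, and choose $r$ as in \eqref{eq:threshold}. Merging the segments of $\varphi$ that have the same price gives a feasible solution of value $\CS(\varphi)$. An optimal solution for this pair $(S,r)$ thus $(1-\eps/2)$-dominates $\varphi$. Listing an optimal solution for every feasible pair completes the proof of Theorem~\ref{thm:ptas}.

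\end{document}
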